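\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\qtar}{\mathcal{U}_q(\widehat{\mathfrak{g}}_\mu)}
\newcommand{\Veta}{V_L[[\hbar]]^{\eta}}

\begin{document}

\title[Normally ordered products on $\phi$-coordinated modules]
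{Twisted quantum affine algebras and normally ordered products on
equivariant $\phi$-coordinated modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jing, Kong, Li and Tan
that every equivariant $\phi$-coordinated quasi module for their quantum
lattice vertex algebra $\Veta$ of type $A$, $D$ or $E$ is a restricted level one
module for the corresponding twisted quantum affine algebra. A single operator
product in $\Veta$ yields a Wick formula on an arbitrary module, and this formula
implies all of Drinfeld's relations, including the Serre relations. We also show
that an additive constant in the original formula for the Cartan currents has to
be deleted.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the connection, found
by Jing, Kong, Li and Tan \cite{JKLT2}, between twisted quantum affine algebras
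and deformed lattice vertex algebras.

Quantum vertex operator algebras were introduced by Etingof and Kazhdan
\cite{EK} as formal deformations of vertex algebras. Li extended their theory in
\cite{Li1}, and in \cite{Li2} he introduced $\phi$-coordinated quasi modules in
order to accommodate quantum affine algebras. Let $L$ be the root lattice of a
simple Lie algebra $\mathfrak g$ of type $A$, $D$ or $E$, and let $\mu$ be a diagram
automorphism. Using the deformation method of \cite{JKLT1}, the authors of
\cite{JKLT2} constructed an $\hbar$-adic quantum vertex algebra $\Veta$. Their main
theorem \cite[Theorem 6.22]{JKLT2} makes every equivariant $\phi$-coordinated quasi
$\Veta$-module $W$ a module for Drinfeld's twisted quantum affine algebra $\qtar$.

Several related results have appeared since. Kong \cite{K1} classified the ordinary
modules for quantum lattice vertex algebras, and Kong and Li \cite{KL} treated the
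analogous deformation for double Yangians. In \cite{K2}, Kong identified the restricted
modules of any level for twisted quantum affinization algebras with the equivariant
$\phi$-coordinated quasi modules for quantum affine vertex algebras given by generators
and relations. For the theorem on $\Veta$, the only proof we know is the original one.
It computes the quantum Yang-Baxter operator on generators, transfers the resulting
relations to $W$ by a general commutator formula, and evaluates an exponential in an
auxiliary nonlocal vertex algebra of fields. It then passes through a second
presentation of $\qtar$, and obtains the Serre relations from a theorem of \cite{CJKT2}.

Our proof needs none of these steps, and it takes only definitions from
\cite{JKLT2}. Let $\al,\be$ be simple roots or their negatives, and put
$X_\al(x)=Y_W(e_\al,x)$. The product $Y^\eta(e_\al,z)e_\be$ is a scalar
$\ga_{\al,\be}(e^{-z})$ times a power series. We deduce that
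\[
\no{X_\al(x_1)X_\be(x_2)}=\ga_{\al,\be}(x_2/x_1)^{-1}X_\al(x_1)X_\be(x_2)
\]
has no poles and is symmetric up to sign, and the same follows for any number of
factors. The Heisenberg field $Y_W(\al,x)$ is the first Taylor coefficient of
$\no{X_\al(xe^z)X_{-\al}(x)}$, so all its properties can be read off from a product of
three factors. Drinfeld's relations then become identities among the functions
$\ga_{\al,\be}$.

Theorem \ref{main} has the hypotheses and the conclusion of
\cite[Theorem 6.22]{JKLT2}, with one correction. There the Cartan current is
$Y_W(\al_i,x)$ plus a nonzero constant. We prove that the current is $Y_W(\al_i,x)$
itself, and that on a nonzero module no constant can be added (see Remark
\ref{constant}).

The methods have classical sources. Section 5 follows the verification of Drinfeld's
relations on Fock spaces by Frenkel and Jing \cite{FJ}, Jing \cite{J}, and Chen, Jing,
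Kong and Tan \cite{CJKT1}; the scalar identities that we reprove there come from these
papers. Symmetric products twisted by scalar contractions underlie the bicharacter
constructions of \cite{B,AB}. Deducing truncation from symmetry is a standard device
(cf.\ \cite{DL,CJKT2}), and so is the differential equation for lattice vertex operators
(cf.\ \cite[Section 6.5]{LL}). What we add is that the Fock space calculus holds on an
arbitrary $W$, as a direct consequence of the module axioms.

Section 2 contains the definitions of $\Veta$ and its modules. In Section 3 we establish
the Wick formula and derive the properties of the Heisenberg fields. The main theorem is
stated in Section 4 and proved in Section 5.

Throughout, $q=e^{\hbar}$, $[n]_v=(v^n-v^{-n})/(v-v^{-1})$,
$\delta(t)=\sum_{n\in\Z}t^n$ and $D_x=x\partial_x$. We write $D_x\log f$ for $(D_xf)/f$.
Integrals of power series are taken term by term.

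\section{The quantum vertex algebra $\Veta$ and its $\phi$-coordinated quasi modules}

This section fixes the setting of \cite{JKLT2} and records the one operator product that
we need.

\subsection{The lattice vertex algebra and its deformation}

Let $A=(a_{i,j})_{i,j\in I}$ be a Cartan matrix of type $A$, $D$ or $E$, let $\mu$ be a
diagram automorphism of order $N$, and put $\xi=e^{2\pi\sqrt{-1}/N}$. Let
$L=\bigoplus_{i\in I}\Z\al_i$ with $\ip{\al_i}{\al_j}=a_{i,j}$, and set
\[
\h=\C\otimes_\Z L,\qquad \Pi=\{\pm\al_i\mid i\in I\}.
\]
Fix a bimultiplicative map $\varepsilon:L\times L\to\C^\times$ with
$\varepsilon(\al,\be)=(-1)^{\ip{\al}{\be}}\varepsilon(\be,\al)$ and
$\varepsilon(\al_i,\al_i)=1$. Let $(V_L,Y,\vac)$ be the lattice vertex algebra
(see \cite{LL}), with translation operator $\mathcal D$ and with $b\in\h$ identified with
$b(-1)\vac$. For $\al,\be\in L$ we have
\[
Y(e_\al,z)e_\be=z^{\ip{\al}{\be}}u_{\al,\be}(z),\qquad
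u_{\al,\be}(z)=\varepsilon(\al,\be)
\exp\Big(\sum_{n\ge1}\frac{\al(-n)}{n}z^n\Big)e_{\al+\be}.
\]
This formula and the skew symmetry of $V_L$ give
\begin{equation}\label{u}
u_{\al_i,-\al_i}(z)=\vac+z\al_i+O(z^2),\qquad
u_{\al,\be}(z)=(-1)^{\ip{\al}{\be}}e^{z\mathcal D}u_{\be,\al}(-z).
\end{equation}
The automorphism $\mu$ acts on $V_L$ with $\mu\al_i=\al_{\mu(i)}$ and
$\mu e_{\pm\al_i}=e_{\pm\al_{\mu(i)}}$.

For $k\in\Z_N$ set
\[
\sigma_0(t)=t^{-1/2}-t^{1/2},\qquad
\sigma_k(t)=\frac{\xi^kt^{-1/2}-t^{1/2}}{\xi^k-1}\quad(k\ne0),
\]
and $\vartheta_k(z)=\log\big(z^{-\delta_{k,0}}\sigma_k(e^{-z})\big)\in z\C[[z]]$.
Define $c_{i,j}(x)\in\C[[x]]$ by
\begin{equation}\label{c}
x\sum_{r\in I}c_{i,r}(x)a_{r,j}=e^x[a_{i,j}]_{e^x}-a_{i,j},
\end{equation}
and define a linear map $\eta(\cdot,z):\h\to\h\otimes\C((z))[[\hbar]]$ by
\[
\eta(\al_i,z)=\sum_{k\in\Z_N}\Big(\frac{\hbar}{2}\sum_{r\in I}
\al_{\mu^k(r)}\otimes c_{i,r}(\hbar\partial_z)\frac{\xi^ke^z+1}{\xi^ke^z-1}
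+\al_{\mu^k(i)}\otimes\vartheta_k(z)\Big).
\]
Put $\Phi(b\otimes f(z))=\sum_{n\ge0}\frac{(-1)^n}{n!}f^{(n)}(z)b(n)$. Then $\Veta$ is
the space $V_L[[\hbar]]$ with the following vertex operators: for
$v=b_1(-n_1)\cdots b_r(-n_r)e_\al$,
\[
Y^\eta(v,z)=\sum_{J\subset\{1,\dots,r\}}Y(v_J,z)
\Big(\prod_{s\notin J}\frac{\Phi(\partial_z^{n_s}\eta(b_s,z))}{(n_s-1)!}\Big)
\exp\Phi(\eta(\al,z)),
\]
where $v_J$ retains only the factors $b_s(-n_s)$ with $s\in J$. Since
$b(n)e_\be=\delta_{n,0}\ip{b}{\be}e_\be$ for $n\ge0$, we have
\begin{equation}\label{Yeta}
Y^\eta(v,z)\vac=e^{z\mathcal D}v,\qquad
Y^\eta(e_\al,z)e_\be=z^{\ip{\al}{\be}}e^{\ip{\eta(\al,z)}{\be}}u_{\al,\be}(z).
\end{equation}
The proof of the main theorem uses no other property of $Y^\eta$.

\begin{de}
For $i,j\in I$, abbreviate $a_k=a_{\mu^k(i),j}$ and set
\begin{align*}
\ga_{i,j}(t)&=\prod_{k:\,a_k=2}\sigma_k(t)\sigma_k(q^{-2}t)
\prod_{k:\,a_k=-1}\sigma_k(q^{-1}t)^{-1},\\
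\kappa_{i,j}(z)&=\exp\Big(\sum_{k\in\Z_N}[a_k]_{q^{\partial_z}}
q^{\partial_z}\vartheta_k(z)\Big).
\end{align*}
For $\al=\epsilon\al_i$ and $\be=\epsilon'\al_j$ with $\epsilon,\epsilon'=\pm1$, the
\emph{contraction} of $\al$ and $\be$ is $\ga_{\al,\be}=(\ga_{i,j})^{\epsilon\epsilon'}$.
\end{de}

Whenever a rational function of $t^{1/2}$ is used as a series, it is expanded in
increasing powers of its displayed argument. The exception is the argument $e^{-z}$, or a
constant multiple of it, for which the expansion is taken in $\C((z))[[\hbar]]$. Note that
\begin{equation}\label{nu}
\ga_{\al,\be}(t)=t^{-\nu}\tilde\ga_{\al,\be}(t),\qquad
\nu=\nu_{\al,\be}=\nu_{\be,\al}=\tfrac12\sum_{k\in\Z_N}\ip{\mu^k\al}{\be},
\end{equation}
where $\tilde\ga_{\al,\be}(t)$ is a unit of $\C[[\hbar]]$ times a product of factors
$(1-\xi^{-k}q^{-m}t)^{\pm1}$. Shifting the index of this product shows that
$\tilde\ga_{\al,\be}(\xi^kt)$ and $\tilde\ga_{\mu^k\al,\be}(t)$ agree up to a unit of
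$\C[[\hbar]]$.

\begin{lem}\label{ope}
For $\al,\be\in\Pi$ and $i\in I$,
\[
Y^\eta(e_\al,z)e_\be=\ga_{\al,\be}(e^{-z})u_{\al,\be}(z),\qquad
\ga_{i,i}(e^{-z})=z(z+2\hbar)\kappa_{i,i}(z).
\]
\end{lem}

\begin{proof}
Let $\lambda_k=\vartheta_k(z)+\delta_{k,0}\log z$ be the formal logarithm of
$\sigma_k(e^{-z})$. Its derivative is $\frac12(\xi^ke^z+1)/(\xi^ke^z-1)$. With
$T_k=[a_k]_{q^{\partial_z}}q^{\partial_z}$, equation \eqref{c} gives
\[
\ip{\eta(\al_i,z)}{\al_j}=\sum_k\big((T_k-a_k)\lambda_k+a_k\vartheta_k\big)
=\sum_kT_k\lambda_k-a_{i,j}\log z.
\]
For $a_k=2,0,-1$ we have $T_k=1+q^{2\partial_z},\,0,\,-q^{\partial_z}$ respectively, and
$q^{\partial_z}$ is the shift $z\mapsto z+\hbar$. Hence
$\exp\sum_kT_k\lambda_k=\ga_{i,j}(e^{-z})$. Both formulas follow, the first by
\eqref{Yeta}.
\end{proof}

\subsection{Equivariant $\phi$-coordinated quasi modules}

Let $W$ be a topologically free $\C[[\hbar]]$-module and put $W_n=W/\hbar^nW$. Identities
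between operators on $W$ will be checked on every $W_n$.

We call a series $R(x_1,\dots,x_r)$, with coefficients in $\End_{\C[[\hbar]]}W$ and
exponents in $\frac12\Z$, \emph{truncated on $W_n$} if for each $w\in W_n$ all exponents
in $Rw$ have a common lower bound. It is \emph{truncated} if this holds for all $n$. The
homogeneous components of $Rw$ are then finite sums. We may therefore substitute
$x_s=xe^{z_s}$, where $z_s$ is a variable or a multiple of $\hbar$. For the same reason,
a truncated series $R(x_1,x_2)$ is determined by $R(xe^z,x)$.

\begin{de}\label{module}
Let $\phi(x,z)=xe^z$. An \emph{equivariant $\phi$-coordinated quasi $\Veta$-module} is a
topologically free $\C[[\hbar]]$-module $W$ with truncated series
$Y_W(v,x)\in(\End W)[[x,x^{-1}]]$, depending $\C[[\hbar]]$-linearly on $v\in\Veta$, such
that:
\begin{enumerate}
\item $Y_W(\vac,x)=1$ and $Y_W(\mu v,x)=Y_W(v,\xi^{-1}x)$;
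\item for all $u,v$ and $n$, and for $f=(x_1^N-x_2^N)^l$ with $l$ sufficiently large, the
series $fY_W(u,x_1)Y_W(v,x_2)$ is truncated on $W_n$, and on $W_n$
\begin{equation}\label{assoc}
\big(fY_W(u,x_1)Y_W(v,x_2)\big)\big|_{x_1=xe^z,\,x_2=x}
=f(xe^z,x)Y_W(Y^\eta(u,z)v,x).
\end{equation}
\end{enumerate}
\end{de}

This is equivalent to the definition in \cite{JKLT2}. There one requires that some product
of factors $x_1-\xi^kx_2$ make $Y_W(u,x_1)Y_W(v,x_2)$ truncated, and that \eqref{assoc} hold
for one nonzero $f\in\C((x_1,x_2))$ with this property. It then holds for every such $f'$:
multiply by $f'(xe^z,x)$ and cancel $f(xe^z,x)$, which is invertible in $\C((x))((z))$.

Taking the second vector in \eqref{assoc} to be $\vac$ and using \eqref{Yeta}, we get
\begin{equation}\label{transl}
Y_W(e^{z\mathcal D}v,x)=Y_W(v,xe^z).
\end{equation}

\section{Normally ordered products on $\phi$-coordinated quasi modules}

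In this section $W$ is a module as in Definition \ref{module}. For $\al\in\Pi$ and
$i\in I$ we write
\[
X_\al(x)=Y_W(e_\al,x),\qquad X_i^\pm=X_{\pm\al_i},\qquad
h_i(x)=Y_W(\al_i,x)=\sum_{n\in\Z}h_{i,n}x^{-n}.
\]

\subsection{The Wick formula}

\begin{de}
For $\be_1,\dots,\be_r\in\Pi$, set
\[
\no{X_{\be_1}(x_1)\cdots X_{\be_r}(x_r)}
=\Big(\prod_{s<s'}\ga_{\be_s,\be_{s'}}(x_{s'}/x_s)^{-1}\Big)
X_{\be_1}(x_1)\cdots X_{\be_r}(x_r).
\]
On a vector of $W_n$, the product is taken in
$W_n((x_1^{1/2}))\cdots((x_r^{1/2}))$.
\end{de}

The rest of the paper rests on the following result.

\begin{prop}\label{wick}
The series $\no{X_{\be_1}(x_1)\cdots X_{\be_r}(x_r)}$ is truncated. Interchanging two
adjacent factors $X_\al(x_s)$ and $X_\be(x_{s+1})$ multiplies it by
$(-1)^{\ip{\al}{\be}}$. Moreover,
\begin{equation}\label{fusion}
\no{X_\al(xe^z)X_\be(x)}=Y_W(u_{\al,\be}(z),x)\qquad\text{for }\al,\be\in\Pi.
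\end{equation}
\end{prop}

\begin{proof}
We begin with two factors and work on $W_n$. Modulo $\hbar^n$, the polynomial
$1-\xi^{-k}q^{-m}t$ divides $(1-\xi^{-k}t)^n$. So if $f=(x_1^N-x_2^N)^l$ with $l$ large,
then $f\tilde\ga_{\al,\be}(x_2/x_1)^{-1}$ is a Laurent polynomial divisible by any
prescribed power of $x_1^N-x_2^N$. Thus, for large $l$,
\[
R(x_1,x_2)=f\,\tilde\ga_{\al,\be}(x_2/x_1)^{-1}X_\al(x_1)X_\be(x_2)
\]
is truncated on $W_n$. As $X_\al(\xi^{-k}x)=X_{\mu^k\al}(x)$, equation \eqref{assoc} and
Lemma \ref{ope} give, for every $k\in\Z_N$,
\begin{equation}\label{R}
R(\xi^{-k}xe^z,x)=x^{Nl}(e^{Nz}-1)^l\,
\frac{\ga_{\mu^k\al,\be}(e^{-z})}{\tilde\ga_{\al,\be}(\xi^ke^{-z})}\,
Y_W(u_{\mu^k\al,\be}(z),x).
\end{equation}
By the remark after \eqref{nu}, the fraction is a constant times $e^{\nu z}$. Hence
\eqref{R} is $O(z^l)$.

Given $w\in W_n$, multiply $Rw$ by a monomial so that it lies in $W_n[[x_1,x_2]]$. Each
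homogeneous component is now a polynomial vanishing to order $l$ on each of the $N$ lines
$x_1=\xi^{-k}x_2$, so it is divisible by $f$. Therefore $Rw\in fW_n((x_1,x_2))$. Since $f$
is invertible in $\C((x_1))((x_2))$, the series
\[
\no{X_\al(x_1)X_\be(x_2)}=(x_2/x_1)^{\nu}f^{-1}R(x_1,x_2)
\]
is truncated, and \eqref{R} with $k=0$ gives \eqref{fusion}.

By \eqref{fusion}, \eqref{u} and \eqref{transl},
\[
\no{X_\al(xe^z)X_\be(x)}=(-1)^{\ip{\al}{\be}}Y_W(u_{\be,\al}(-z),xe^z)
=(-1)^{\ip{\al}{\be}}\no{X_\be(x)X_\al(xe^z)}.
\]
Both products are truncated, so this proves the symmetry for $r=2$.

For general $r$, interchanging two adjacent factors affects only the contraction between
these two. The symmetry therefore follows from the case $r=2$. Finally, on a given vector
of $W_n$ the exponents of the last variable are bounded below, and by symmetry any variable
can be made the last. So the product is truncated.
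\end{proof}

\subsection{The Heisenberg fields}

Set $\Gamma_i(x_1,x_2)=\no{X_i^+(x_1)X_i^-(x_2)}$. By \eqref{fusion} and \eqref{u},
\begin{equation}\label{Gamma}
\Gamma_i(xe^z,x)=1+zh_i(x)+O(z^2).
\end{equation}
Write $h_i=h_i^++h_i^-$, where
\[
h_i^\pm(x)=\tfrac12h_{i,0}+\sum_{\pm n>0}h_{i,n}x^{-n}.
\]
Thus $h_i^-(x)$ is a power series in $x$, while $h_i^+(x)w$ is a polynomial in $x^{-1}$ for
$w\in W_n$. A truncated series may therefore be multiplied by $h_i^-$ on the left and by
$h_i^+$ on the right, in any of its variables, and it stays truncated.

\begin{prop}\label{heis}
For $i,j\in I$ and $\be\in\Pi$,
\begin{gather}
\begin{aligned}
{[h_i^+(x),X_\be(y)]}&=\big(D_x\log\ga_{\al_i,\be}(y/x)\big)X_\be(y),\\
[h_i^-(x),X_\be(y)]&=-\big(D_x\log\ga_{\be,\al_i}(x/y)\big)X_\be(y),
\end{aligned}\label{hX}\\
[h_i^\pm(x),h_j^\pm(y)]=0,\qquad
[h_i^+(x),h_j^-(y)]=D_yD_x\log\ga_{i,j}(y/x),\label{hh}\\
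\Gamma_i(xe^z,x)=\exp\Big(\int_0^zh_i^-(xe^\zeta)\,d\zeta\Big)
\exp\Big(\int_0^zh_i^+(xe^\zeta)\,d\zeta\Big).\label{exp}
\end{gather}
\end{prop}

\begin{proof}
Let $M(x_1,x_2,y)=\no{X_i^+(x_1)X_i^-(x_2)X_\be(y)}$. By Proposition \ref{wick},
\[
M=\frac{\ga_{\al_i,\be}(y/x_2)}{\ga_{\al_i,\be}(y/x_1)}\Gamma_i(x_1,x_2)X_\be(y)
=\frac{\ga_{\be,\al_i}(x_2/y)}{\ga_{\be,\al_i}(x_1/y)}X_\be(y)\Gamma_i(x_1,x_2).
\]
Up to monomial factors, these two products are taken in $W_n((x_1,x_2))((y))$ and
$W_n((y))((x_1,x_2))$. So we may put $x_1=xe^z$, $x_2=x$ factor by factor. By
\eqref{Gamma}, we find that $M(x,x,y)=X_\be(y)$ and that the coefficient of $z$ in
$M(xe^z,x,y)$ is
\begin{equation}\label{linear}
\big(h_i(x)-D_x\log\ga_{\al_i,\be}(y/x)\big)X_\be(y)
=X_\be(y)\big(h_i(x)-D_x\log\ga_{\be,\al_i}(x/y)\big).
\end{equation}
By \eqref{nu}, $D_x\log\ga_{\al_i,\be}(y/x)$ is $\nu_{\al_i,\be}$ plus negative powers of
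$x$, and $-D_x\log\ga_{\be,\al_i}(x/y)$ is $\nu_{\al_i,\be}$ plus positive powers of $x$.
Separating the powers of $x$ in \eqref{linear} gives \eqref{hX}.

From \eqref{hX} we get
\[
[h_i^+(x),\Gamma_j(ye^z,y)]
=\big(D_x\log\ga_{i,j}(ye^z/x)-D_x\log\ga_{i,j}(y/x)\big)\Gamma_j(ye^z,y).
\]
The coefficient of $z$ reads $[h_i^+(x),h_j(y)]=D_yD_x\log\ga_{i,j}(y/x)$, which contains
only positive powers of $y$. In the same way,
$[h_i^-(x),h_j(y)]=-D_yD_x\log\ga_{j,i}(x/y)$ contains only negative powers of $y$. This
proves \eqref{hh}.

Now take $\be=\al_i$. Then $M$ is symmetric in $x_1$ and $y$, so
\[
M(xe^z,x,x)=M(x,x,xe^z)=X_i^+(xe^z).
\]
By \eqref{hX}, the series \eqref{linear} equals $h_i^-(x)X_\be(y)+X_\be(y)h_i^+(x)$.
Comparing the coefficients of $z$ therefore gives
\[
D_xX_i^+(x)=h_i^-(x)X_i^+(x)+X_i^+(x)h_i^+(x).
\]
Use this to differentiate $\Gamma_i(x_1,x_2)=\ga_{i,i}(x_2/x_1)X_i^+(x_1)X_i^-(x_2)$, and
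move $h_i^+(x_1)$ to the right of $X_i^-(x_2)$. By \eqref{hX}, the commutator cancels the
derivative of $\ga_{i,i}$, and we are left with
\[
D_{x_1}\Gamma_i(x_1,x_2)=h_i^-(x_1)\Gamma_i(x_1,x_2)+\Gamma_i(x_1,x_2)h_i^+(x_1).
\]
So the left side of \eqref{exp} solves
$\partial_zU=h_i^-(xe^z)U+Uh_i^+(xe^z)$ with $U|_{z=0}=1$. By \eqref{hh}, so does the right
side. This equation determines the coefficients of $U$ recursively, which proves
\eqref{exp}.
\end{proof}

\section{Twisted quantum affine algebras and the main theorem}

We recall Drinfeld's realization \cite{Dr} in the form used in \cite{JKLT2}. For $i\in I$,
let $\mathcal O(i)$ be its $\mu$-orbit and put $d_i=N/|\mathcal O(i)|$. Put $s_i=2$ if
$\mathcal O(i)$ consists of two adjacent nodes, in which case $N=2$ and $d_i=1$, and put
$s_i=1$ otherwise. For $i,j\in I$, write $a_k=a_{\mu^k(i),j}$ as before, let $d_{i,j}$ be
the number of $k\in\Z_N$ with $a_k\ne0$, and set
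\begin{gather*}
F_{i,j}^\pm(x_1,x_2)=\prod_{k:\,a_k\ne0}(x_1-\xi^{-k}q^{\pm a_k}x_2),\qquad
G_{i,j}^\pm(x_1,x_2)=\prod_{k:\,a_k\ne0}(q^{\pm a_k}x_1-\xi^{-k}x_2),\\
g_{i,j}(t)=\frac{G^+_{i,j}(1,t)}{F^+_{i,j}(1,t)},\qquad
p_{i,j}^\pm(x_1,x_2)=(x_1^{d_i}+q^{\mp d_i}x_2^{d_i})^{s_i-1}\,
\frac{q^{\pm2d_{i,j}}x_1^{d_{i,j}}-x_2^{d_{i,j}}}{q^{\pm2d_i}x_1^{d_i}-x_2^{d_i}}.
\end{gather*}
As $d_i$ divides $d_{i,j}$, the last expression is a polynomial.

\begin{de}
The algebra $\qtar$ is the topological $\C[[\hbar]]$-algebra with generators $H_i(n)$,
$E_i^\pm(n)$ ($i\in I$, $n\in\Z$) and a central element $c$, whose currents
\[
\Psi_i^\pm(x)=q^{\pm H_i(0)}\exp\Big(\pm(q-q^{-1})\sum_{\pm n>0}H_i(n)x^{-n}\Big),\qquad
E_i^\pm(x)=\sum_{n\in\Z}E_i^\pm(n)x^{-n}
\]
satisfy the following relations. Here $t=x_2/x_1$, and $\pi$ permutes the variables $x_s$.
\begin{align*}
\text{(Q0)}\quad&E^\pm_{\mu(i)}(x)=E_i^\pm(\xi^{-1}x),\qquad
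 \Psi^\pm_{\mu(i)}(x)=\Psi_i^\pm(\xi^{-1}x),\\
\text{(Q1)}\quad&[\Psi_i^\pm(x_1),\Psi_j^\pm(x_2)]=0,\\
\text{(Q2)}\quad&\Psi_i^+(x_1)\Psi_j^-(x_2)
 =\Psi_j^-(x_2)\Psi_i^+(x_1)\,g_{i,j}(q^ct)^{-1}g_{i,j}(q^{-c}t),\\
\text{(Q3)}\quad&\Psi_i^+(x_1)E_j^\pm(x_2)
 =E_j^\pm(x_2)\Psi_i^+(x_1)\,g_{i,j}(q^{\mp c/2}t)^{\pm1},\\
\text{(Q4)}\quad&\Psi_i^-(x_1)E_j^\pm(x_2)
 =E_j^\pm(x_2)\Psi_i^-(x_1)\,g_{j,i}(q^{\mp c/2}/t)^{\mp1},\\
\text{(Q5)}\quad&[E_i^+(x_1),E_j^-(x_2)]\\*
 &\quad=\sum_{k:\,\mu^k(i)=j}
 \frac{\Psi_j^+(q^{c/2}x_2)\delta(q^c\xi^{-k}t)
 -\Psi_j^-(q^{-c/2}x_2)\delta(q^{-c}\xi^{-k}t)}{q-q^{-1}},\\
\text{(Q6)}\quad&F^\pm_{i,j}(x_1,x_2)E_i^\pm(x_1)E_j^\pm(x_2)
 =G^\pm_{i,j}(x_1,x_2)E_j^\pm(x_2)E_i^\pm(x_1),\\
\text{(Q7)}\quad&\sum_{\pi\in S_2}\pi\Big\{p^\pm_{i,j}(x_1,x_2)
 \Big(E_i^\pm(x_1)E_i^\pm(x_2)E_j^\pm(y)
 -[2]_{q^{d_{i,j}}}E_i^\pm(x_1)E_j^\pm(y)E_i^\pm(x_2)\\*
 &\qquad\qquad+E_j^\pm(y)E_i^\pm(x_1)E_i^\pm(x_2)\Big)\Big\}=0
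 \qquad\text{if }a_{i,j}=-1,\ j\notin\mathcal O(i),\\
\text{(Q8)}\quad&\sum_{\pi\in S_3}\pi\Big\{
 \big(q^{\mp3/2}x_1-(q^{1/2}+q^{-1/2})x_2+q^{\pm3/2}x_3\big)\\*
 &\qquad\qquad\times E_i^\pm(x_1)E_i^\pm(x_2)E_i^\pm(x_3)\Big\}=0
 \qquad\text{if }s_i=2.
\end{align*}
A \emph{restricted module of level one} is a topologically free module on which $c=1$ and
all the currents are truncated.
\end{de}

As in \cite{JKLT2}, on such a module we use the modified currents
\begin{equation}\label{modified}
\begin{gathered}
h_{i,q}(x)=H_i(0)+\sum_{n\ne0}\frac{n}{[n]_q}q^{-|n|/2}H_i(n)x^{-n},\\
e_{i,q}^+(x)=E_i^+(x),\qquad e_{i,q}^-(x)=E_i^-(q^{-1}x)\Psi_i^+(q^{-1/2}x)^{-1},
\end{gathered}
\end{equation}
which determine the action. We also set
\[
B_i=\Big(\frac{2\hbar\,\kappa_{i,i}(0)}{q-q^{-1}}\Big)^{1/2}\in1+\hbar\C[[\hbar]].
\]

\begin{thm}\label{main}
Every equivariant $\phi$-coordinated quasi $\Veta$-module $(W,Y_W)$ is a restricted
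$\qtar$-module of level one, with
\[
h_{i,q}(x)=Y_W(\al_i,x),\qquad e_{i,q}^\pm(x)=B_iY_W(e_{\pm\al_i},x)
\qquad\text{for }i\in I.
\]
If $W\ne0$ and $c_i\in\C[[\hbar]]$, then the same formulas with $Y_W(\al_i,x)+c_i$ in place
of $Y_W(\al_i,x)$ define a level one action only when all $c_i$ are zero.
\end{thm}

\begin{rem}\label{constant}
In \cite[Theorem 6.22]{JKLT2} the result is stated with
$c_i=\frac{1}{4\hbar}\log\big(\kappa_{i,i}(0)/\kappa_{i,i}(2\hbar)\big)$. This is nonzero,
because Lemma \ref{ope} and \eqref{gii} below give
\[
\kappa_{i,i}(0)/\kappa_{i,i}(2\hbar)=1+\big(s_i-1-\tfrac23d_i^2\big)\hbar^2+O(\hbar^4).
\]
So the constant must be deleted. It originates in the proof of
\cite[Proposition 7.6]{JKLT2}, where the operators $\al_i(-n)$ in $u_{\al_i,-\al_i}$ are
replaced by the modes $\al_i^\eta(-n)$ of $Y^\eta(\al_i,z)$. These agree on $\vac$, but not
on all vectors:
\[
\al_i^\eta(-1)\al_i=\al_i(-1)\al_i-(\log\kappa_{i,i})''(0)\,\vac.
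\]
The corrected formula is \eqref{exp}, which has no scalar prefactor.
\end{rem}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 3, and start with some identities for the contractions.

\begin{lem}
For $i,j\in I$ we have, as rational functions of $t^{1/2}$,
\begin{equation}\label{cross}
(-1)^{a_{i,j}}\ga_{j,i}(1/t)=\ga_{i,j}(q^2t)=\ga_{i,j}(t)/g_{i,j}(t).
\end{equation}
With $d=d_i$ and $\omega_i(t)=\big(\frac12(t^{1/2}+t^{-1/2})\big)^{s_i-1}$,
\begin{equation}\label{gii}
\ga_{i,i}(t)=\frac{\sigma_0(t^d)\sigma_0(q^{-2d}t^d)}{d^2\,\omega_i(q^{-1}t)},\qquad
B_i^2=\frac{[d]_q}{d\,\omega_i(q)}.
\end{equation}
If $a_{i,j}=-1$, $j\notin\mathcal O(i)$ and $m=d_{i,j}$, then
\begin{equation}\label{gij}
\ga_{i,j}(t)=\ga_{j,i}(t)=m/\sigma_0(q^{-m}t^m).
\end{equation}
\end{lem}

\begin{proof}
The first equality in \eqref{cross} follows from
$\sigma_{-k}(1/t)=(-1)^{\delta_{k,0}}\sigma_k(t)$. The second follows from
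\[
\frac{\ga_{i,j}(t)}{\ga_{i,j}(q^2t)}
=\prod_k\frac{\sigma_k(q^{-a_k}t)}{\sigma_k(q^{a_k}t)}
=\prod_k\frac{q^{a_k}-\xi^{-k}t}{1-\xi^{-k}q^{a_k}t}.
\]
The product of the $\sigma_k(t)$ over a subgroup of $\Z_N$ of order $m$ is
$\sigma_0(t^m)/m$. Applied to the stabilizer of $i$, this gives $\ga_{i,i}$, because
$\sigma_1=\omega_i$ when $s_i=2$. Lemma \ref{ope} then gives
$2\hbar\kappa_{i,i}(0)=(q^d-q^{-d})/(d\,\omega_i(q))$, and hence $B_i^2$.

For \eqref{gij} it remains to see that $\{k\mid a_k\ne0\}$ is a subgroup. It contains $0$,
which suffices when $N\le2$. When $N=3$ the type is $D_4$ and $\mu$ fixes one of $i,j$, so
the set is all of $\Z_3$.
\end{proof}

Solving \eqref{modified} for Drinfeld's currents, we see that the action in Theorem
\ref{main} is given by $c=1$ and
\begin{equation}\label{action}
\begin{gathered}
\Psi_i^\pm(q^{\pm1/2}x)
=\exp\Big(\pm\int_{-\hbar}^{\hbar}h_i^\pm(xe^\zeta)\,d\zeta\Big),\\
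E_i^+(x)=B_iX_i^+(x),\qquad E_i^-(x)=B_iX_i^-(qx)\Psi_i^+(q^{1/2}x).
\end{gathered}
\end{equation}
The exponentials are finite sums on each $W_n$, so all these series are truncated. We
verify the relations in three groups.

\begin{prop}\label{Q04}
The currents \eqref{action} satisfy \emph{(Q0)--(Q4)}.
\end{prop}

\begin{proof}
Relation (Q0) follows from equivariance, and (Q1) from \eqref{hh}. Integrating \eqref{hh}
twice and using \eqref{cross}, we get, with $t=y/x$,
\[
[\log\Psi_i^+(q^{1/2}x),\log\Psi_j^-(q^{-1/2}y)]
=\log\frac{\ga_{i,j}(q^2t)\ga_{i,j}(q^{-2}t)}{\ga_{i,j}(t)^2}
=\log\frac{g_{i,j}(q^{-2}t)}{g_{i,j}(t)}.
\]
This gives (Q2). Next integrate \eqref{hX} and exponentiate. Since
$\ga_{i,j}(q^{-1}t)/\ga_{i,j}(qt)=g_{i,j}(q^{-1}t)$, the result is
\begin{equation}\label{PsiX}
\begin{aligned}
\Psi_i^+(x)X_j^\pm(y)&=g_{i,j}(q^{-1/2}y/x)^{\pm1}X_j^\pm(y)\Psi_i^+(x),\\
\Psi_i^-(x)X_j^\pm(y)&=g_{j,i}(q^{-1/2}x/y)^{\mp1}X_j^\pm(y)\Psi_i^-(x).
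\end{aligned}
\end{equation}
This gives (Q3), and (Q4) for $E_j^+$. Finally, conjugation by $\Psi_i^-(x)$ multiplies
$X_j^-(qy)$ by $g_{j,i}(q^{-3/2}x/y)$. By (Q2), it multiplies $\Psi_j^+(q^{1/2}y)$ by
$g_{j,i}(q^{1/2}x/y)/g_{j,i}(q^{-3/2}x/y)$. The product of these two factors is
$g_{j,i}(q^{1/2}x/y)$, which is (Q4) for $E_j^-$.
\end{proof}

\begin{prop}\label{Q5}
The currents \eqref{action} satisfy \emph{(Q5)}.
\end{prop}

\begin{proof}
Put $t=x_2/x_1$ and consider the truncated series
\[
K(x_1,x_2)=\no{X_i^+(x_1)X_j^-(qx_2)}\,\Psi_j^+(q^{1/2}x_2).
\]
By Proposition \ref{wick}, \eqref{PsiX} and \eqref{cross},
\[
E_i^+(x_1)E_j^-(x_2)=B_iB_j\ga_{i,j}(qt)^{-1}K,\qquad
E_j^-(x_2)E_i^+(x_1)=(-1)^{a_{i,j}}B_iB_j\ga_{j,i}(q/t)^{-1}K.
\]
By \eqref{cross} again, the two scalar series are the expansions of one rational function
at $t=0$ and at $t=\infty$. If $j\notin\mathcal O(i)$, this function is a Laurent
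polynomial in $t^{1/2}$, so the commutator vanishes.

If $j\in\mathcal O(i)$, we may assume $j=i$ by (Q0). With $d=d_i$, equation \eqref{gii}
gives
\[
\frac{B_i^2}{\ga_{i,i}(qt)}=\frac{d}{q-q^{-1}}\,\frac{\omega_i(t)}{\omega_i(q)}
\Big(\frac{1}{1-q^dt^d}-\frac{1}{1-q^{-d}t^d}\Big),
\]
and therefore
\[
(q-q^{-1})[E_i^+(x_1),E_i^-(x_2)]
=d\big(\delta(q^dt^d)-\delta(q^{-d}t^d)\big)\frac{\omega_i(t)}{\omega_i(q)}K(x_1,x_2).
\]
The series $\omega_i(t)K$ involves only integer powers of $x_1^d$, because this is true of
$\omega_i(t)\ga_{i,i}(qt)$ and, by equivariance, of $X_i^+(x_1)$. Next to
$\delta(q^{\pm d}t^d)$ we may thus put $x_1=q^{\pm1}x_2$, and then
$\omega_i(t)=\omega_i(q)$. By \eqref{exp} with $x=qx_2$ and $z=-2\hbar$,
\[
\Gamma_i(q^{-1}x_2,qx_2)=\Psi_i^-(q^{-1/2}x_2)\Psi_i^+(q^{1/2}x_2)^{-1},
\]
while $\Gamma_i(qx_2,qx_2)=1$. Hence $K(q^{\pm1}x_2,x_2)=\Psi_i^\pm(q^{\pm1/2}x_2)$. As
$d\,\delta(t^d)=\sum_{\mu^k(i)=i}\delta(\xi^{-k}t)$, we obtain (Q5).
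\end{proof}

\begin{prop}\label{Q68}
The currents \eqref{action} satisfy \emph{(Q6)--(Q8)}.
\end{prop}

\begin{proof}
Put $\ga_{i,j}^+(t)=\ga_{i,j}(t)$ and $\ga^-_{i,j}(t)=\ga_{i,j}(q^2t)$. We claim that
\begin{equation}\label{EE}
E_{i_1}^\pm(x_1)\cdots E_{i_r}^\pm(x_r)
=\Big(\prod_{s<s'}\ga^\pm_{i_s,i_{s'}}(x_{s'}/x_s)\Big)
\no{E_{i_1}^\pm(x_1)\cdots E_{i_r}^\pm(x_r)},
\end{equation}
where the last factor is a truncated series with the symmetry described in Proposition
\ref{wick}. For $E^+$ this is that proposition. For $E^-$, move each $\Psi^+$ to the right
by \eqref{PsiX}. This replaces $\ga_{i,j}$ by $\ga_{i,j}/g_{i,j}=\ga_{i,j}^-$, and the last
factor is
\[
\no{X_{i_1}^-(qx_1)\cdots X_{i_r}^-(qx_r)}\prod_sB_{i_s}\Psi^+_{i_s}(q^{1/2}x_s).
\]
The substitution $q\mapsto q^{-1}$ interchanges $\ga^+_{i,j}$ and $\ga^-_{i,j}$, and it
interchanges the scalar coefficients for the two signs in (Q6)--(Q8). Since we use only
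\eqref{EE} and scalar identities, it suffices to treat $E^+$.

\smallskip
\emph{Relation} (Q6). The function $F^+_{i,j}(x_1,x_2)\ga_{i,j}(x_2/x_1)$ is a Laurent
polynomial in $x_1^{1/2},x_2^{1/2}$. By \eqref{cross} it equals
$(-1)^{a_{i,j}}G^+_{i,j}(x_1,x_2)\ga_{j,i}(x_1/x_2)$. So (Q6) follows from \eqref{EE}.

\smallskip
\emph{Reduction of} (Q7) \emph{and} (Q8) \emph{to rational functions.} By \eqref{EE}, the
left side of each relation is one normally ordered product times a scalar series $S$ with
coefficients in $\C[q^{\pm1/2}]$. To prove that $S=0$, we may regard $q$ as an
indeterminate. The only infinite series in $\ga_{i,j}(t)$ are the geometric series
$\sum_{n\ge0}(\xi^{-k}q^{-1}t)^n$. Hence all the contractions, whatever the order of the
variables, lie in the same integral domain
\[
\C[x_1^{\pm1/2},x_2^{\pm1/2},x_3^{\pm1/2},y^{\pm1/2}]((q^{-1/2})).
\]
Denominators can be cleared there, so it suffices to show that $S$ vanishes as a rational
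function.

\smallskip
\emph{Relation} (Q7). Put $m=d_{i,j}$, $\tau=q^{-m}$, $P_s=x_s^m-\tau y^m$ and
$Q_s=\tau x_s^m-y^m$. By \eqref{gij},
\[
\ga_{i,j}(y/x_s)=\frac{m(x_sy/q)^{m/2}}{P_s},\qquad
-\ga_{j,i}(x_s/y)=\frac{m(x_sy/q)^{m/2}}{Q_s}.
\]
The minus sign accounts for interchanging $E_i^+$ and $E_j^+$ in a normally ordered
product. By \eqref{gii}, $p^+_{i,j}(x_1,x_2)\ga_{i,i}(x_2/x_1)$ equals
$(x_1^{d_i}-x_2^{d_i})(x_1^m-\tau^2x_2^m)$ up to a constant and a power of $x_1x_2$. So, up
to a factor symmetric in $x_1,x_2$, the term $\pi=1$ of $S$ is
\begin{multline*}
(x_1^{d_i}-x_2^{d_i})(x_1^m-\tau^2x_2^m)
\Big(\frac{1}{P_1P_2}-\frac{\tau+\tau^{-1}}{P_1Q_2}+\frac{1}{Q_1Q_2}\Big)\\
=(x_1^{d_i}-x_2^{d_i})\,
\frac{(\tau-\tau^{-1})\,y^m(x_1^m-\tau^2x_2^m)(\tau^2x_1^m-x_2^m)}{P_1P_2Q_1Q_2}.
\end{multline*}
This is antisymmetric in $x_1,x_2$, so $S=0$.

\smallskip
\emph{Relation} (Q8). Put $\tau=q^{-1}$ and $\rho(x,y)=(x-\tau^2y)(y+\tau x)$. By
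\eqref{gii}, $\ga_{i,i}(y/x)$ is a constant times
\[
\frac{x-y}{(xy)^{1/2}(x+\tau y)(y+\tau x)}\,\rho(x,y),
\]
and the fraction is antisymmetric. So we must show that the alternating polynomial
\[
P=\sum_{\pi\in S_3}\sgn(\pi)\,\pi\Big\{\big(\tau^3x_1-(\tau+\tau^2)x_2+x_3\big)
\rho(x_1,x_2)\rho(x_1,x_3)\rho(x_2,x_3)\Big\},
\]
which is homogeneous of degree $7$, is zero. We have $\rho(x,0)=\tau x^2$ and
$\rho(0,y)=-\tau^2y^2$. Thus at $x_3=0$ the three terms in which $x_1$ precedes $x_2$ add
up to $x_1^2x_2^2\rho(x_1,x_2)$ times
\[
\tau^2\big(\tau^3x_1-(\tau+\tau^2)x_2\big)+\tau^3\big(\tau^3x_1+x_2\big)
+\tau^4\big(x_2-(\tau+\tau^2)x_1\big)=0.
\]
The other three terms cancel in the same way. Hence $x_1x_2x_3$ divides $P$, and by degree
\[
P=C\,x_1x_2x_3(x_1+x_2+x_3)\prod_{s<s'}(x_s-x_{s'})
\]
for some $C\in\C[\tau]$. At the point $(1,-\tau,\tau^2)$, familiar from the wheel conditions
(cf.\ \cite{En,NW}), the factors $\rho(x_1,x_2)$, $\rho(x_2,x_3)$ and $\rho(x_3,x_1)$ all
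vanish. Every term of $P$ contains one of them, so $P$ vanishes there. The coordinates of
this point are distinct and nonzero, and their sum is nonzero. Therefore $C=0$.
\end{proof}

Propositions \ref{Q04}--\ref{Q68} prove the first assertion of Theorem \ref{main}. For the
second, adding $c_i$ to $h_{i,q}(x)$ replaces $\Psi_i^\pm$, $E_i^+$, $E_i^-$ by
$q^{\pm c_i}\Psi_i^\pm$, $E_i^+$, $q^{c_i}E_i^-$. Suppose that the new currents also satisfy
(Q5). Comparing the two versions of (Q5) for $j=i$ gives
\[
(q^{c_i}-q^{-c_i})\,\Psi_i^-(q^{-1/2}x_2)\,\delta\big((q^{-1}x_2/x_1)^{d_i}\big)=0.
\]
The constant term is $(q^{c_i}-q^{-c_i})q^{-h_{i,0}}=0$. Since $W$ is nonzero and
torsion-free, $c_i=0$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
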